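\documentclass[12pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Dirichlet-Weighted Trees at High Degree:\\
A Short Proof of the Two-Scale Spectral Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagata and Suzuki classified the high-degree spectral limits of the
$d$-regular tree weighted by independent Dirichlet vectors with parameter
$\alpha_d$. The quantity $d\alpha_d^2$ selects a point mass, the law of a
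Poisson-weighted tree, or the semicircle law. In the first case,
$d\alpha_d$ selects the profile of the escaping second moment.

We give a short, self-contained proof of this result, including moment
convergence, the Poisson representation, and the uniform Wasserstein
approximation. The P\'olya urn rule assigns an elementary factor to each
outward step of a closed walk, and every limit is read from these factors.
One product inequality gives both the semicircle error bound and moment
determinacy at criticality. The collapse to a point mass becomes a corollary
of the profile theorem. A resolvent bound along paths gives self-adjointness
on the Poisson tree from a first moment alone.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the spectrum of a regular tree in which each vertex
divides one unit of mass at random among its neighbors. Let $\mathbb T_d$ be
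the $d$-regular tree, $d\geq3$, with root $o$. Take independent vectors
\[
 X_v=(X_{v,u})_{u\sim v}\sim\operatorname{Dirichlet}(\alpha,\ldots,\alpha),
 \qquad \alpha>0,
\]
and give the edge $\{v,u\}$ the weight $\sqrt{X_{v,u}X_{u,v}}$. The weighted
adjacency operator is the discriminant of a reflection quantum walk. Its
expected spectral measure at $o$ is the \emph{tree law} $\mu_{d,\alpha}$.

The main result of Nagata and Suzuki \cite{NS} describes this law as
$d\to\infty$, for an arbitrary sequence $\alpha=\alpha_d$. Their proof starts
from a moment formula in rising factorials and develops a separate estimate
for each regime. Our aim is to obtain the whole result from one computation.
We build the expected weight of a walk one outward step at a time. There are
then just two kinds of factor, one for entering a new edge and one for
repeating an old edge. Their ratio decides the regime.

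\paragraph{Main results.}
The limit theorems below are those of \cite{NS}; the contribution is the
proof. Together they form the two-scale classification, stated there as
Theorems~4.3, 4.5, 4.10, 4.16 and 4.19, Corollaries~4.17, 4.18 and 4.20, and
Proposition~4.24. No result of \cite{NS} is assumed. Its fixed-degree
theorems, cavity recursions and other complements are not treated here.

\smallskip
\noindent\textit{The variance scale.}
Dilated by $\sqrt d$, the tree laws converge exactly when $d\alpha_d^2$ has a
limit $\tau\in[0,\infty]$. The limit laws approximate them in the first
Wasserstein distance, uniformly in $\alpha$
(Theorem~\ref{thm:classification}). The same holds for the inherited
eigenphases of the quantum walk (Corollary~\ref{cor:eigenphases}). We treat
the critical and semicircle regimes together (Theorem~\ref{thm:critical}).
A bound on the total weight of a single step (Lemma~\ref{lem:sandwich})
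replaces both the sector-by-sector remainder estimate and the count of
encoding words in \cite[Lemma~4.2 and Theorem~4.5]{NS}.

\smallskip
\noindent\textit{The Poisson tree.}
For $0<\tau<\infty$, the limit is the expected root spectral measure of an
essentially self-adjoint operator on a Poisson tree with Bessel intensity
(Theorem~\ref{thm:poisson}). One deterministic estimate
(Lemma~\ref{lem:path}) proves self-adjointness and convergence of finite
truncations at once. It replaces the exhaustion criterion, the auxiliary
branching process, and the study of the maximal operator and the domains of
its powers in \cite[Lemmas~4.7--4.9 and Theorem~4.10]{NS}.

\smallskip
\noindent\textit{The energy scale.}
For $\tau=0$, the tree laws biased by $x^2$ and dilated by $1+d\alpha_d$
converge exactly when $d\alpha_d$ has a limit in $[0,\infty]$. Their limits
are built from products of Beta variables (Theorems~\ref{thm:energy}
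and~\ref{thm:classification}). We find these limits first and deduce the
collapse to $\delta_0$ from them (Corollary~\ref{cor:collapse}). This removes
the fractional-moment estimate and the three cases of gamma-function
asymptotics in \cite[Lemma~4.15 and Theorem~4.16]{NS}. A diagonal argument
gives continuity of both limit families, so their endpoints need no separate
analysis.

\paragraph{Related work.}
The only earlier proof known to us is that of \cite{NS}. From it we keep the
use of moments and walk shapes, the parameter $\varepsilon$ below, the
dominance of one-edge walks on the energy scale, the Mecke computation, the
compactness argument for uniformity, and the comparison of $\arcsin x$ with
$x$.

Sums over tree walks with repeated edges are familiar from sparse and
heavy-tailed matrices \cite{KSV,Zakharevich}. Bounding such sums by fixing
the types of the steps and then making one choice at a time goes back to
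F\"uredi and Koml\'os \cite{FK} and to Sinai and Soshnikov \cite{SS}. The urn
rule is the classical link between Dirichlet environments and reinforced
walks \cite{Pemantle,ES,ST}.

Poisson-weighted trees describe spectral limits in \cite{BCC,Jung}.
Self-adjointness is proved in \cite{BCC,BLS} by constructing a special
exhaustion, and \cite{NS} follows that route. We use instead the well-known
factorization of a tree Green function along a path; see
\cite[Section~2]{AS}. The hypothesis of Lemma~\ref{lem:path} is a weighted
analogue of the exponential growth condition under which Bordenave, Lelarge
and Salez \cite[Proposition~5]{BLS} prove uniqueness for the Green function
recursion.

Section~\ref{sec:model} sets up the model and derives the urn expansion.
Section~\ref{sec:limits} proves the limit theorems, and
Section~\ref{sec:conclusion} comments on the scope of the method.

\paragraph{Notation.}
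We write $\Rightarrow$ for weak convergence, $f_\#\mu$ for a pushforward,
$W_1$ for the first Wasserstein distance, and $\Cat_k\leq4^k$ for the Catalan
numbers. The standard semicircle law $\mu_{\mathrm{sc}}$ has even moments
$\Cat_k$. We fix a metric for the usual compact topology of $[0,\infty]$ and
set $1/\infty=0$. The degree may tend to infinity through any infinite set of
integers, so all limit statements apply to subsequences. We put
\[
 \tau_d=d\alpha_d^2,\qquad \theta_d=d\alpha_d,\qquad s_d=1+\theta_d.
\]
We use the following textbook facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Suppose that the $k$-th moments of probability measures $\nu_n$ on $\R$
converge to a finite $M_k$ for each $k$, and that $M_{2k}^{1/(2k)}=O(k)$.
Then exactly one probability measure $\nu$ has moments $M_k$, and
$\nu_n\Rightarrow\nu$ \cite[Section~3.3.5]{Durrett}.
\item If $\nu_n\Rightarrow\nu$ and the second moments are bounded, then the
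absolute moments of orders $0<p<2$ converge, and $W_1(\nu_n,\nu)\to0$
\cite[Chapter~6]{Villani}.
\item A densely defined symmetric operator $A$ is essentially self-adjoint if
$A+2i$ and $A-2i$ have dense ranges \cite[Section~VIII.2]{RS}.
\item If $(Y_j)$ is a Poisson process with $\sigma$-finite intensity
$\mathsf L$ and $f_1,\ldots,f_c\geq0$ are measurable, then
$\E\sum\prod_if_i(Y_{j_i})=\prod_i\int f_i\dd\mathsf L$, where the sum is over
distinct $j_1,\ldots,j_c$. This is the Mecke formula \cite[Chapter~4]{LP}.
\end{enumerate}

\section{Dirichlet tree model and urn expansion}\label{sec:model}

\subsection{The tree law and its rescalings}

The model of \cite{NS} allows phases. Accordingly, let $T$ be a random
Hermitian matrix supported on the edges of $\mathbb T_d$, with
$|T_{v,u}|^2=X_{v,u}X_{u,v}$. Cauchy--Schwarz gives
\[
 |\langle f,Tg\rangle|
 \leq\sum_v\sum_{u\sim v}\sqrt{X_{v,u}}\,|f(v)|\,\sqrt{X_{u,v}}\,|g(u)|
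 \leq\|f\|\,\|g\|,
\]
so $T$ is a self-adjoint contraction. The tree law $\mu_{d,\alpha}$ is thus
the probability measure on $[-1,1]$ with moments
$m_k(d,\alpha)=\E\langle\delta_o,T^k\delta_o\rangle$. It is symmetric, because
a tree has no closed walks of odd length. Since $\E X_{v,u}=1/d$, we have
$m_2(d,\alpha)=1/d$. We study the probability measures
\[
 \widehat\mu_{d,\alpha}=(\sqrt d\,\cdot)_\#\mu_{d,\alpha},
 \qquad
 \pi_d^{\mathrm{en}}=(s_d\,\cdot)_\#\bigl[d\,x^2\mu_{d,\alpha_d}(\mathrm dx)\bigr].
\]
The first has second moment one. The second is the \emph{energy-biased law}.

\subsection{Closed walks, one outward step at a time}

Consider a closed walk of length $2k$ from the root of a tree. Its distance
from the root is a Dyck path, and it has $k$ outward steps, which we number
$j=0,\ldots,k-1$. Its \emph{shape} is the walk up to relabeling of the
vertices. Let $\mathcal W_k$ be the finite set of shapes. For
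$\gamma\in\mathcal W_k$, let $H_\gamma$ be the traced tree and let $r_e$ be
the number of outward steps along its edge $e$.

An inward step has only one possible destination. A shape is therefore
specified, in exactly one way, by choosing one of the $\Cat_k$ Dyck paths and
then choosing an \emph{option} at each outward step in turn. There is one
\emph{fresh} option, which moves to an unvisited child of the current vertex.
There is one \emph{repeated} option for each child already visited.

Suppose that step $j$ goes from $v$ to its child $u$. Among the $j$ earlier
outward steps, let $r$, $R$ and $R'$ count those whose edge equals $\{v,u\}$,
contains $v$, and contains $u$, respectively. Let $D$ be the number of
distinct edges at $v$ used earlier. These four counters are at most $j$, and
they depend only on the Dyck path and the options up to step $j$. A fresh
step has $r=R'=0$, and a repeated step has $r,R'\geq1$. Also $R\geq1$ whenever
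$j\geq1$: either $v$ was entered from its parent, or $v$ is the root and
step $0$ started there.

\begin{proposition}[Urn expansion]\label{prop:urn}
For $1\leq k\leq d$,
\[
 m_{2k}(d,\alpha)=\sum_{\gamma\in\mathcal W_k}\ \prod_{j=0}^{k-1}w_j(\gamma),
\]
where, in terms of the counters at step $j$,
\begin{equation}\label{eq:step}
 w_j(\gamma)=
 \begin{cases}
  \Bigl(1-\dfrac Dd\Bigr)\dfrac{\alpha}{d\alpha+R},
     &\text{step $j$ is fresh},\\[2.2ex]
  \dfrac{(\alpha+r)^2}{(d\alpha+R)(d\alpha+R')},
     &\text{step $j$ is repeated}.
 \end{cases}
\end{equation}
In particular, $w_0=1/d$.
\end{proposition}

\begin{proof}
Expand $\langle\delta_o,T^{2k}\delta_o\rangle$ over closed walks, and pair each
outward step $(v,u)$ with its return. The weight of a walk is then the
product of $|T_{v,u}|^2=X_{v,u}X_{u,v}$ over its outward steps. For a
Dirichlet vector $(X_1,\ldots,X_d)$, the Dirichlet integral and
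$\Gamma(a+1)=a\Gamma(a)$ give the urn rule
\[
 \E\Bigl[X_i\prod_lX_l^{n_l}\Bigr]
 =\frac{\alpha+n_i}{d\alpha+\sum_ln_l}\;\E\prod_lX_l^{n_l}.
\]
In the product over the outward steps before $j$, both $X_{v,u}$ and $X_{u,v}$
have exponent $r$. The total exponents at $v$ and $u$ are $R$ and $R'$. By
independence of the vertex vectors, step $j$ multiplies the expected product
by
\[
 \frac{\alpha+r}{d\alpha+R}\cdot\frac{\alpha+r}{d\alpha+R'}.
\]
Finally, a repeated step can be realized in $\mathbb T_d$ in one way, and a
fresh step in $d-D$ ways. Including these multiplicities gives
\eqref{eq:step}.
\end{proof}

Because the expansion is sequential, the sum over shapes can be bounded
without counting them. Put
\[
 \varepsilon=\varepsilon_{d,\alpha}=\frac{(1+\alpha)^2}{d\alpha^2}.
\]

\begin{lemma}[Two-sided Catalan bound]\label{lem:sandwich}
For $1\leq k\leq d$ and $\alpha>0$,
\[
 \Cat_k\prod_{j=0}^{k-1}(1-j\varepsilon)_+
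 \leq d^km_{2k}(d,\alpha)
 \leq\Cat_k\prod_{j=0}^{k-1}(1+j^2\varepsilon).
\]
\end{lemma}

\begin{proof}
Fix the Dyck path and the options before step $j$. The fresh option satisfies
\[
 1\geq d\,w_j\geq1-\frac jd-\frac j{d\alpha}\geq1-j\varepsilon.
\]
A repeated option satisfies
$d\,w_j\leq(\alpha+r)^2/(d\alpha^2)\leq r^2\varepsilon$, and the values of $r$
for the different repeated options add up to at most $j$. Hence the sum of
$d\,w_j$ over all options lies between $(1-j\varepsilon)_+$ and
$1+j^2\varepsilon$. Sum over the options at steps $k-1,k-2,\ldots,0$, in this
order, and then over the Dyck paths.
\end{proof}

\section{High-degree spectral and eigenphase limits}\label{sec:limits}

We begin with the regimes in which fresh steps survive in the limit.

\begin{theorem}[Critical and semicircle regimes]\label{thm:critical}
Suppose that $\tau_d\to\tau\in(0,\infty]$. Then $\widehat\mu_{d,\alpha_d}$
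converges, weakly and with all moments, to a symmetric law $\mu_\tau$ that is
determined by its moments. For $\tau<\infty$, this law has unbounded support
and even moments
\begin{equation}\label{eq:moments}
 M_{2k}(\tau)=\sum_{\gamma\in\mathcal W_k}\ \prod_{e\in E(H_\gamma)}
 \tau^{1-r_e}\bigl((r_e-1)!\bigr)^2.
\end{equation}
For $\tau=\infty$, it is $\mu_{\mathrm{sc}}$, and
$d^km_{2k}(d,\alpha_d)=\Cat_k+O_k(\varepsilon_{d,\alpha_d})$. In both cases,
the second moment of $\mu_\tau$ is $1$ and its fourth moment is $2+1/\tau$.
\end{theorem}

\begin{proof}
We have $d\alpha_d=\sqrt{d\tau_d}\to\infty$ and, for each fixed $r\geq1$,
\[
 \frac{(\alpha_d+r)^2}{d\alpha_d^2}
 =\Bigl(\frac1{\sqrt d}+\frac r{\sqrt{\tau_d}}\Bigr)^2
 \longrightarrow\frac{r^2}\tau.
\]
In particular, $\varepsilon\to1/\tau$. By \eqref{eq:step}, $d\,w_j$ tends to
$1$ at a fresh step and to $r^2/\tau$ at a repeated step. Thus
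$d^km_{2k}(d,\alpha_d)$ has a limit $M_{2k}(\tau)$. Lemma~\ref{lem:sandwich}
gives
\begin{equation}\label{eq:growth}
 M_{2k}(\tau)\leq4^k(1+k^2/\tau)^k,
\end{equation}
so (F1) applies. For $\tau=\infty$, the same lemma gives the Catalan limit and
its error term.

Let $\tau<\infty$. An edge $e$ carries one fresh step followed by repeated
steps with $r=1,\ldots,r_e-1$, which yields \eqref{eq:moments}. The one-edge
shape contributes $\tau^{1-k}((k-1)!)^2$. Hence
$M_{2k}(\tau)^{1/(2k)}\to\infty$, and the support is unbounded. Finally,
$\mathcal W_1$ has one shape, of weight $1$, and $\mathcal W_2$ has three, of
weights $1$, $1$ and $1/\tau$.
\end{proof}

\subsection{The Poisson tree at criticality}

We first prove a deterministic lemma. Let $\mathcal V$ be a countable tree with
root $o$ and edge weights $a_e>0$. Infinite degrees are allowed. Write $[x,v]$
for the set of edges of the path from $x$ to $v$, and put
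\[
 h_x(v)=\prod_{e\in[x,v]}\frac{a_e}2,\qquad h_x(x)=1.
\]
Let $A$ be the weighted adjacency matrix, acting on finitely supported
vectors. Let $A_S$ be its principal submatrix on a finite set $S$.

\begin{lemma}[Path-product criterion]\label{lem:path}
If $h_o\in\ell^2(\mathcal V)$, then $A$ takes values in $\ell^2(\mathcal V)$ and
is essentially self-adjoint. If $S_n\uparrow\mathcal V$ are finite subtrees
containing $o$, then the root spectral measures of $A_{S_n}$ converge weakly
to that of the closure $\overline A$.
\end{lemma}

\begin{proof}
The paths $[x,v]$ and $[o,v]$ differ only in edges of $[o,x]$. Hence
$h_x\leq C_xh_o$ for a finite constant $C_x$, and every $h_x$ lies in $\ell^2$.
Since $0\leq A\delta_x\leq2h_x$, the operator $A$ is well defined and symmetric.

Fix $z$ with $|\Imag z|\geq2$, so that $\|(A_B-z)^{-1}\|\leq1/2$ for every finite
set $B$. For a finite subtree $S\ni x$, let $f=(A_S-z)^{-1}\delta_x$, extended by
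zero. Then $|f(x)|\leq1/2$. For $v\in S\setminus\{x\}$, let $p$ be the neighbor
of $v$ toward $x$, and let $B$ be the component of $S\setminus\{p\}$ containing
$v$. On $B$, the equation for $f$ reads
\[
 (A_B-z)f|_B=-a_{pv}f(p)\,\delta_v.
\]
Thus $|f(v)|\leq a_{pv}|f(p)|/2$, and by induction $|f|\leq h_x/2$.

The vector $(A-z)f-\delta_x$ vanishes on $S$. A vertex $v\notin S$ has at most
one neighbor $p$ in $S$, and such a neighbor lies between $x$ and $v$. The
entry at $v$ is therefore zero or $a_{pv}f(p)$, and has modulus at most
$h_x(v)$. Consequently,
\begin{equation}\label{eq:residual}
 \|(A-z)f-\delta_x\|^2\leq\sum_{v\notin S}h_x(v)^2\longrightarrow0
 \qquad(S\uparrow\mathcal V).
\end{equation}
So $A-z$ has dense range, and (F3) gives essential self-adjointness. Now take
$x=o$ and apply the bounded operator $(\overline A-z)^{-1}$ to the vector in
\eqref{eq:residual}. This gives
$(A_{S_n}-z)^{-1}\delta_o\to(\overline A-z)^{-1}\delta_o$. The Stieltjes
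transforms of the root spectral measures thus converge for $\Imag z\geq2$, and
by Vitali's theorem for $\Imag z>0$. Weak convergence follows.
\end{proof}

For $0<\tau<\infty$, the intensity found in \cite{NS} is
\[
 \mathsf L_\tau(\mathrm dy)=\frac{2\tau}yK_0(2\sqrt{\tau y})\dd y,\qquad y>0,
\]
with $K_0$ the modified Bessel function. By \cite[Eq.~10.32.10]{DLMF},
$2K_0(2\sqrt y)=\int_0^\infty e^{-t-y/t}\,t^{-1}\dd t$. This is the density of a
product $EE'$ of independent mean-one exponential variables. Hence
$y\,\mathsf L_\tau(\mathrm dy)$ is the law of $EE'/\tau$, and
\begin{equation}\label{eq:bessel}
 \int y^r\,\mathsf L_\tau(\mathrm dy)=\tau^{1-r}\bigl((r-1)!\bigr)^2,
 \qquad r=1,2,\ldots.
\end{equation}
The measure $\mathsf L_\tau$ is finite away from zero and has total mass
$\tau\,\E[1/(EE')]=\infty$. The points of a Poisson process with this intensity
therefore form an infinite decreasing sequence.

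Take $\mathcal V=\bigcup_{m\geq0}\N^m$, where $\N=\{1,2,\ldots\}$, rooted at the
empty word. Attach an independent such sequence $(Y_{v,j})_{j\geq1}$ to each
vertex $v$, and give the edge $\{v,vj\}$ the weight $\sqrt{Y_{v,j}}$. Call the
resulting operator $A_\tau$.

\begin{theorem}[Poisson representation]\label{thm:poisson}
Almost surely, $A_\tau$ is essentially self-adjoint on the finitely supported
vectors. The root spectral measure $\rho$ of its closure is a random
probability measure, and $\E\rho=\mu_\tau$.
\end{theorem}

\begin{proof}
Since $\E\sum_jY_{v,j}=1$, independence of the generations gives
\[
 \E\|h_o\|^2=\sum_{m\geq0}4^{-m}<\infty.
\]
So Lemma~\ref{lem:path} applies almost surely. Choose the subtrees $S_n$
deterministically, and let $\rho_n$ be their root spectral measures. Each
$\rho_n$ is a continuous function of finitely many weights, and
$\rho_n\Rightarrow\rho$ almost surely. Thus $\rho$ is measurable and
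$\E\rho_n\Rightarrow\E\rho$.

The $2k$-th moment of $\E\rho_n$ increases to the expected total weight of the
closed walks of length $2k$ from the root of $\mathcal V$. The walks of shape
$\gamma$ correspond to the root-preserving embeddings of $H_\gamma$. Their
expected total weight is
\[
 \prod_{e\in E(H_\gamma)}\int y^{r_e}\,\mathsf L_\tau(\mathrm dy).
\]
This follows from (F4) at the root, by induction on the height of $H_\gamma$,
because the subtrees at the children are independent copies of the whole
tree and are independent of the points at the root. By \eqref{eq:bessel} and
\eqref{eq:moments}, the sum over $\gamma$ is $M_{2k}(\tau)$. The odd moments
vanish, so \eqref{eq:growth} and (F1) give $\E\rho_n\Rightarrow\mu_\tau$.
\end{proof}

\subsection{The energy profile and subcritical collapse}

When $\tau_d\to0$, fresh steps after the first become negligible, and the walk
is confined to one edge. To describe the limit, let $V_\theta$ be $1+\theta$
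times a $\operatorname{Beta}(1,\theta)$ variable for $0<\theta<\infty$. Let
$V_0=1$, and let $V_\infty$ be exponential with mean one. In all three cases,
\begin{equation}\label{eq:beta}
 \E V_\theta^k=\prod_{j=1}^kj\,\frac{1+\theta}{j+\theta}\leq k!,
\end{equation}
where the fraction is read as $1$ at $\theta=\infty$. Let $\pi_\theta$ be the law
of $\chi\sqrt{V_\theta V_\theta'}$, where $\chi$ is a uniform sign, $V_\theta'$ is
a copy of $V_\theta$, and the three variables are independent.

\begin{theorem}[Energy profile]\label{thm:energy}
If $\tau_d\to0$ and $\theta_d\to\theta\in[0,\infty]$, then $\pi_d^{\mathrm{en}}$
converges to $\pi_\theta$, weakly and with all moments.
\end{theorem}

\begin{proof}
The odd moments vanish. Since $w_0=1/d$, Proposition~\ref{prop:urn} gives, for
$d>k$,
\[
 \int x^{2k}\,\pi_d^{\mathrm{en}}(\mathrm dx)
 =d\,s_d^{2k}\,m_{2k+2}(d,\alpha_d)
 =\sum_{\gamma\in\mathcal W_{k+1}}\ \prod_{j=1}^ks_d^2\,w_j(\gamma).
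\]
For $j\geq1$, each factor $d\alpha_d+R$ or $d\alpha_d+R'$ appearing in
\eqref{eq:step} is at least $s_d$. Also $\alpha_d\to0$. Hence $s_d^2w_j$ is at
most $(\alpha_d+k)^2$ at a repeated step, and at most
\[
 s_d\alpha_d=\alpha_d+\tau_d\longrightarrow0
\]
at a fresh step. Only the shape with no fresh step after step $0$ survives.
It has $r=R=R'=j$ at step $j$, so its contribution is
\[
 \prod_{j=1}^k\Bigl((\alpha_d+j)\,\frac{1+\theta_d}{j+\theta_d}\Bigr)^2
 \longrightarrow(\E V_\theta^k)^2=\int x^{2k}\,\pi_\theta(\mathrm dx).
\]
The bound in \eqref{eq:beta} allows us to apply (F1).
\end{proof}

The second moment of the tree law is thus carried by spectral values of order
$1/s_d$, which is much larger than $1/\sqrt d$. None of it remains on the
variance scale.

\begin{corollary}[Collapse]\label{cor:collapse}
If $\tau_d\to0$, then $\widehat\mu_{d,\alpha_d}\Rightarrow\delta_0$. Its absolute
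moments of orders $0<p<2$ tend to zero, while its second moment equals one.
\end{corollary}

\begin{proof}
By compactness, we may assume that $\theta_d\to\theta\in[0,\infty]$. For $b>0$,
the definition of $\pi_d^{\mathrm{en}}$ gives
\[
 \int\min(x^2,1)\,\widehat\mu_{d,\alpha_d}(\mathrm dx)
 =\int\min\Bigl(1,\frac{s_d^2}{d\,y^2}\Bigr)\,\pi_d^{\mathrm{en}}(\mathrm dy)
 \leq\pi_d^{\mathrm{en}}([-b,b])+\frac{s_d^2}{d\,b^2}.
\]
Here $s_d/\sqrt d=d^{-1/2}+\sqrt{\tau_d}\to0$. By Theorem~\ref{thm:energy}, the
upper limit of the left side is at most $\pi_\theta([-b,b])$, which decreases to
$\pi_\theta(\{0\})=0$ as $b\downarrow0$. This proves weak convergence to
$\delta_0$, and (F2) gives the moments of order $p$.
\end{proof}

\subsection{Classification and uniform approximation}

Set $\mu_0=\delta_0$, so that $\mu_\tau$ is defined for all $\tau\in[0,\infty]$.
The classification now requires no further estimate.

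\begin{theorem}[Two-scale classification]\label{thm:classification}
The maps $\tau\mapsto\mu_\tau$ and $\theta\mapsto\pi_\theta$ are injective and
$W_1$-continuous on $[0,\infty]$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For any sequence $\alpha_d>0$, the weak limit points of
$\widehat\mu_{d,\alpha_d}$ are the laws $\mu_\tau$ with $\tau$ a limit point of
$d\alpha_d^2$ in $[0,\infty]$. The laws converge weakly if and only if
$d\alpha_d^2$ converges in $[0,\infty]$, and then they converge in $W_1$.
\item If $d\alpha_d^2\to0$, the same statements hold with
$\pi_d^{\mathrm{en}}$, $\pi_\theta$ and $d\alpha_d$ in place of
$\widehat\mu_{d,\alpha_d}$, $\mu_\tau$ and $d\alpha_d^2$.
\item We have
$\displaystyle\lim_{d\to\infty}\sup_{\alpha>0}
W_1(\widehat\mu_{d,\alpha},\mu_{d\alpha^2})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fourth moment of $\mu_\tau$ is $0$ for $\tau=0$ and $2+1/\tau$ otherwise. The
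support of $\pi_\theta$ has supremum $1+\theta$. So both maps are injective.
Theorems~\ref{thm:critical} and~\ref{thm:energy},
Corollary~\ref{cor:collapse} and (F2) give
\begin{align}
 W_1(\widehat\mu_{d,\alpha_d},\mu_\tau)&\to0
 &&\text{whenever }\tau_d\to\tau,\label{eq:first}\\
 W_1(\pi_d^{\mathrm{en}},\pi_\theta)&\to0
 &&\text{whenever }\tau_d\to0\text{ and }\theta_d\to\theta.\label{eq:second}
\end{align}
Every subsequence has a further subsequence along which $\tau_d$ and $\theta_d$
converge. This identifies the limit points in (i) and (ii). By injectivity,
convergence of the laws forces the parameter to have a single limit point,
and hence to converge.

For continuity, let $\tau^{(n)}\to\tau$ in $[0,\infty]$. Each $\tau^{(n)}$ is the
limit of $\tau_d$ for some choice of $(\alpha_d)$. By \eqref{eq:first}, we can
therefore choose $d_1<d_2<\cdots$ and $\alpha_{d_n}$ with
\[
 \operatorname{dist}(\tau_{d_n},\tau^{(n)})<\frac1n,\qquad
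 W_1\bigl(\widehat\mu_{d_n,\alpha_{d_n}},\mu_{\tau^{(n)}}\bigr)<\frac1n.
\]
Then $\tau_{d_n}\to\tau$, and \eqref{eq:first} along this diagonal sequence gives
$W_1(\mu_{\tau^{(n)}},\mu_\tau)\to0$. Likewise, every $\theta\in[0,\infty]$ is the
limit of a sequence $\theta_d>0$ with $\tau_d=\theta_d^2/d\to0$. The same
argument, using \eqref{eq:second} and requiring also $\tau_{d_n}<1/n$, gives
continuity of $\theta\mapsto\pi_\theta$.

If (iii) failed, $W_1(\widehat\mu_{d,\alpha_d},\mu_{\tau_d})$ would stay bounded
away from zero along some sequence for which $\tau_d$ has a limit $\tau$. But
both measures tend to $\mu_\tau$ in $W_1$, by \eqref{eq:first} and continuity.
\end{proof}

We finish with the quantum walk, following \cite{NS}. A spectral value $x$ of
$T$ corresponds to the inherited pair
\[
 x\pm i\sqrt{1-x^2}=\exp\{\pm i(\pi/2-\arcsin x)\}.
\]
The full unitary law defined in \cite{NS} gives these pairs total mass $2/d$
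and divides the rest equally between $1$ and $-1$, so it tends to
$(\delta_1+\delta_{-1})/2$. The inherited phases, centered at $\pm\pi/2$ and
dilated by $\sqrt d$, have by symmetry the law
\[
 \widehat\eta_{d,\alpha}=(\sqrt d\arcsin)_\#\mu_{d,\alpha}.
\]

\begin{corollary}[Inherited eigenphases]\label{cor:eigenphases}
For all $d\geq3$ and $\alpha>0$,
\[
 W_1(\widehat\eta_{d,\alpha},\widehat\mu_{d,\alpha})
 \leq\Bigl(\frac\pi2-1\Bigr)\sqrt{m_4(d,\alpha)}
 \leq\frac{\pi/2-1}{\sqrt d}.
\]
Hence parts \textup{(i)} and \textup{(iii)} of
Theorem~\ref{thm:classification} hold with $\widehat\eta$ in place of
$\widehat\mu$. The distance is $O(1/d)$ when $d^2m_4(d,\alpha_d)$ is bounded, in
particular when $\tau_d\to\tau\in(0,\infty]$.
\end{corollary}

\begin{proof}
The Taylor series of $\arcsin x-x$ starts at order three, and its coefficients
are nonnegative with sum $\pi/2-1$. So $|\arcsin x-x|\leq(\pi/2-1)|x|^3$ on
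$[-1,1]$. Realize both laws as functions of one variable
$Z\sim\mu_{d,\alpha}$. The bounds follow from
$\sqrt d\,\E|Z|^3\leq\sqrt{d\,m_2m_4}=\sqrt{m_4}$ and $m_4\leq m_2=1/d$. The last
claim uses the convergence of fourth moments in Theorem~\ref{thm:critical}.
\end{proof}

\section{Conclusions and further directions}\label{sec:conclusion}

Both scales of the classification are visible in \eqref{eq:step}. When
$\alpha$ is small and $d\alpha$ is large, repeating an edge already crossed $r$
times is about $r^2/(d\alpha^2)$ times as heavy as entering a new one. This
gives the first parameter. When repetition dominates, a single edge remains,
and the urns at its two ends have initial mass $d\alpha$. This gives the second.

Lemma~\ref{lem:path} uses nothing specific to Poisson processes. After
multiplying the weights by a constant, it applies to any weighted
Galton--Watson tree in which the squared weights of the child edges at a
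vertex have a sum with finite mean. On the other hand, the uniformity in
Theorem~\ref{thm:classification}(iii) comes from compactness, as it does in
\cite{NS}. The argument gives no rate, and it would be interesting to
determine the optimal one.

\begin{thebibliography}{99}
\small

\bibitem{AS}
N.~Anantharaman and M.~Sabri.
Poisson kernel expansions for Schr\"odinger operators on trees.
arXiv:1610.05907.

\bibitem{BCC}
C.~Bordenave, P.~Caputo, and D.~Chafa\"i.
Spectrum of large random reversible Markov chains: heavy-tailed weights on the
complete graph.
\emph{Ann. Probab.}, 39:1544--1590, 2011.

\bibitem{BLS}
C.~Bordenave, M.~Lelarge, and J.~Salez.
The rank of diluted random graphs.
\emph{Ann. Probab.}, 39:1097--1121, 2011.

\bibitem{Durrett}
R.~Durrett.
\emph{Probability: Theory and Examples}.
Cambridge University Press, fifth edition, 2019.

\bibitem{ES}
N.~Enriquez and C.~Sabot.
Edge oriented reinforced random walks and RWRE.
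\emph{C. R. Math. Acad. Sci. Paris}, 335:941--946, 2002.

\bibitem{FK}
Z.~F\"uredi and J.~Koml\'os.
The eigenvalues of random symmetric matrices.
\emph{Combinatorica}, 1:233--241, 1981.

\bibitem{Jung}
P.~Jung.
L\'evy--Khintchine random matrices and the Poisson weighted infinite skeleton
tree.
\emph{Trans. Amer. Math. Soc.}, 370:641--668, 2018.

\bibitem{KSV}
O.~Khorunzhy, M.~Shcherbina, and V.~Vengerovsky.
Eigenvalue distribution of large weighted random graphs.
\emph{J. Math. Phys.}, 45:1648--1672, 2004.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{NS}
N.~Nagata and R.~Suzuki.
Dirichlet-constrained random operators and quenched reflection quantum walks:
tree spectra and Poisson criticality at high degree.
arXiv:2610.36326, 2026.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

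\bibitem{Pemantle}
R.~Pemantle.
Phase transition in reinforced random walk and RWRE on trees.
\emph{Ann. Probab.}, 16:1229--1241, 1988.

\bibitem{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}.
Academic Press, revised edition, 1980.

\bibitem{ST}
C.~Sabot and L.~Tournier.
Random walks in Dirichlet environment: an overview.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 26:463--509, 2017.

\bibitem{SS}
Ya.~Sinai and A.~Soshnikov.
Central limit theorem for traces of large random symmetric matrices with
independent matrix elements.
\emph{Bol. Soc. Brasil. Mat.}, 29:1--24, 1998.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{Zakharevich}
I.~Zakharevich.
A generalization of Wigner's law.
\emph{Comm. Math. Phys.}, 268:403--414, 2006.

\end{thebibliography}

\end{document}
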